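\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
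\newcommand{\con}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SCT}{\mathsf{SCT}}
\newcommand{\CN}{\mathsf{C}_\N}

\title{Strong computable type beyond minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact space has computable type if its semicomputable copies are computable, and strong computable type if this remains true relative to every oracle. Amir and Hoyrup proved that a space which is minimal for a $\Sigma^0_2$ topological invariant has strong computable type, and that its copies can then be computed using choice over~$\N$. We characterize topologically the spaces that are minimal for such an invariant, and those whose copies can be computed using choice. The characterizations hold for all compact pairs relative to an oracle, and with no oracle for a class containing the finite simplicial pairs.

We exhibit a two-dimensional simplicial complex that has strong computable type and satisfies neither condition, and we determine which suspensions of subshifts have strong computable type. These results answer four questions of Amir and Hoyrup. Finally, we build a computable space that has computable type but not strong computable type.
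\end{abstract}

\section{Introduction}

An algorithm may describe a compact set from the outside, by listing its finite covers by rational balls. The set is then \emph{semicomputable}. It is \emph{computable} if one can also list the balls that meet it. Miller \cite{Mil02} found that the topology of a set can force the two notions to agree, as it does for spheres. Iljazovi\'c extended this to circularly chainable continua that are not chainable \cite{Ilj09} and to closed manifolds \cite{Ilj13}. Such spaces are said to have \emph{computable type}. The finite simplicial complexes with this property were identified by Amir and Hoyrup \cite{AH22,AH24}.

In \cite{AH23}, the same authors introduced the relativized notion, \emph{strong computable type}, and gave a common explanation for many known examples. If a space, or a pair~$\X=(X,A)$, is minimal for a $\Sigma^0_2$ topological invariant, then it has strong computable type. Moreover, the problem~$\SCT_\X$ of computing a copy from its outer description is then Weihrauch reducible to choice over~$\N$. One thus has
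\begin{equation}\label{eq_chain}
\begin{aligned}
\text{minimal for a $\Sigma^0_2$ invariant}&\implies \SCT_\X\leq_W\CN\\
&\implies\text{strong computable type}\implies\text{computable type}.
\end{aligned}
\end{equation}
They gave an infinite-dimensional space having strong computable type and minimal for no invariant, and they asked five questions. The last one, on products, was settled in \cite{AH24}. To our knowledge, the other four have remained open.
\begin{enumerate}
\item[(Q1)] Is every simplicial pair with strong computable type minimal for a $\Sigma^0_2$ invariant?
\item[(Q2)] Can a finite-dimensional space with strong computable type properly contain a copy of itself?
\item[(Q3)] Does strong computable type imply $\SCT_\X\leq_W\CN$, at least relative to an oracle?
\item[(Q4)] Can a space with strong computable type have infinitely many connected components?
\end{enumerate}
In this article we determine the exact scope of the minimality criterion and answer these four questions. We also show that no implication in \eqref{eq_chain} can be reversed.

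\subsection{Summary of the main results}

Our first result characterizes the first two conditions in \eqref{eq_chain}. Theorem \ref{thm_general} does so for arbitrary compact pairs, relative to an oracle. For simplicial pairs the oracle disappears, and the conditions become statements about self-maps.

\begin{mainthm}[Theorem \ref{thm_effective}]
Let $\X$ be a finite simplicial pair, or more generally an effective approximative neighborhood retract.
\begin{enumerate}
\item $\X$ is minimal for a $\Sigma^0_2$ invariant iff every self-map with sufficiently small fibers is surjective.
\item $\SCT_\X\leq_W\CN$ iff a self-map $f$ is surjective whenever $g\circ f$ is sufficiently close to the identity for some self-map $g$.
\item $\X$ has strong computable type iff every self-map sufficiently close to the identity is surjective.
\end{enumerate}
\end{mainthm}

For simplicial pairs, the third item is due to Amir and Hoyrup \cite{AH22,AH23}. Comparing it with the first two leads to a negative answer to (Q1) and (Q3).

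\begin{mainthm}[Theorem \ref{thm_complex}]
There is a finite two-dimensional simplicial complex $P$ that has strong computable type, is minimal for no $\Sigma^0_2$ invariant and does not satisfy $\SCT_P\leq_W\CN$, even relative to an oracle.
\end{mainthm}

We then turn to one-dimensional spaces that are not locally connected.

\begin{mainthm}[Theorem \ref{thm_subshift}]
The suspension of a subshift has strong computable type iff the language of the subshift is enumeration reducible to its complement.
\end{mainthm}

Positive answers to (Q2) and (Q4) follow. So does the failure of the converse of Corollary~5.5 in \cite{AH23}, which was also left open there. The condition on the language was studied by Jeandel \cite{Jea17}, and Amir and Hellouin de Menibus \cite{AHM25} take it as the definition of strong computable type for shifts. They point out that the topological notion is too restrictive when applied to the subshift itself. The theorem shows that the two notions agree once the subshift is replaced by its suspension.

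Spaces with no semicomputable copy have computable type vacuously. Our last result separates the two notions without relying on this defect.

\begin{mainthm}[Theorem \ref{thm_separation}]
There is a computable one-dimensional compact set that has computable type but not strong computable type.
\end{mainthm}

Section \ref{sec_background} fixes the vocabulary. The characterizations are proved in Section \ref{sec_general} and made effective in Section \ref{sec_effective}. Section \ref{sec_complex} presents the complex~$P$, Section \ref{sec_subshift} deals with suspensions, and Section \ref{sec_separation} separates computable type from its strong version. Section \ref{sec_questions} lists some questions.

\section{Background}\label{sec_background}

We follow \cite{AH23}, and quote its results with the numbering of the arXiv version of July 2023.

\subsection{Maps and pairs}

All maps are continuous. The Hilbert cube $Q=[0,1]^\N$ carries the metric $d(x,y)=\sum_i2^{-i}|x_i-y_i|$. For compact $X\subseteq Q$, the space $\con(X,Q)$ of maps from $X$ to $Q$ carries the complete uniform metric $\rho_X$, and $\rho=\rho_Q$. By Tietze's theorem such maps extend to $Q$, and we keep the same name for an extension. We fix a computable dense sequence $(g_j)_{j\in\N}$ of injective maps in $\con(Q,Q)$ \cite[Lemma 4.13]{AH23}.

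A map has \textbf{$\delta$-small fibers} if all its fibers have diameter $<\delta$. This is an open condition, so the embeddings form a dense $G_\delta$ subset of $\con(X,Q)$.

A \textbf{pair} $\X=(X,A)$ consists of compact sets $A\subseteq X\subseteq Q$, and a space $X$ is identified with $(X,\emptyset)$. A bold letter denotes a pair whose first component is the corresponding plain letter. The pair $\X$ under study is always non-empty. Inclusions, images, preimages and differences $\X\setminus U$ are taken componentwise. A subpair $\K\subseteq\X$ is \textbf{proper} if $K\neq X$. A \textbf{neighborhood} of $\K$ is a couple $\bV$ of open subsets of $Q$ with $\K\subseteq\bV$. A \textbf{map} $f:\K\to\X$ is a map $f:K\to X$ with $f(\K)\subseteq\X$, and it is \textbf{surjective} if $f(K)=X$. A \textbf{copy} of $\X$ is its image under an embedding of $X$ in $Q$.

\subsection{Computability}

The \textbf{upper Vietoris topology} on the set of pairs has the basic open sets $\{\K:\K\subseteq\bV\}$, where the components of $\bV$ are finite unions of rational balls. Sets of pairs are considered in this topology unless we say otherwise. A set of pairs is $\Sigma^0_2$ if it is an effective union of differences of effectively open sets. It is an \textbf{invariant} if it is closed under taking copies. A pair is \textbf{minimal} for a set $\cP$ if it belongs to $\cP$ and no proper subpair does.

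A \textbf{name} of a pair is an enumeration of the basic open sets containing it. From a name of $\K$ one can compute a name of $\K\setminus U$ for effectively open $U$. One can also semidecide whether an effectively open condition holds throughout $K$, or throughout $K\times K$. A pair is \textbf{semicomputable} if it has a computable name. A semicomputable set is \textbf{computable} if the rational balls meeting it can be enumerated.

The pair $\X$ has \textbf{computable type} if $Y$ is computable for every semicomputable copy $\Y$. It has \textbf{strong computable type} if this holds relative to every oracle. By Selman's theorem \cite{Sel71}, it is equivalent to ask that for each copy $\Y$, some machine enumerates the balls meeting $Y$ from any name of $\Y$. If these machines may query a fixed oracle, we speak of strong computable type \textbf{relative to} that oracle.

The Weihrauch reduction $\SCT_\X\leq_W\CN$ means that there are two machines with the following behavior on every name $p$ of every copy $\Y$. The first one reads $p$ and \emph{rejects} natural numbers, leaving at least one that is never rejected. The second one, given $p$ and any number that is never rejected, enumerates the balls meeting $Y$. We write $\leq^t_W$ when the machines may query a fixed oracle.

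\begin{thm}[Theorem 4.7 and Corollaries 5.3 and 5.5 in \cite{AH23}]\label{thm_known}
Let $\X$ be a pair.
\begin{enumerate}
\item $\X$ has strong computable type iff each of its copies is minimal for some effectively closed set of pairs.
\item $\X$ has strong computable type relative to some oracle iff there is $\epsilon>0$ such that no proper subpair is a limit of pairs $f(\X)$ with $\rho_X(f,\id)<\epsilon$. In that case, every map $f:\X\to\X$ with $\rho_X(f,\id)<\epsilon$ is surjective.
\end{enumerate}
\end{thm}

\section{Two topological characterizations}\label{sec_general}

The second item of Theorem \ref{thm_known} forbids pushing $\X$ near a proper subpair by a small motion. We will allow large motions, provided that they can be approximately undone by a single map $g$.

\subsection{Domination}

\begin{defn}
Fix a pair $\X$. For $g\in\con(Q,Q)$ and $\epsilon>0$, let $\D(g,\epsilon)$ be the set of pairs $\K$ such that for every neighborhood $\bV$ of $\K$ there is $f\in\con(X,Q)$ with
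\[
f(\X)\subseteq\bV\quad\text{and}\quad\rho_X(g\circ f,\id)<\epsilon.
\]
\end{defn}

\begin{lem}\label{lem_D}
The set $\D(g,\epsilon)$ is closed, and is contained in $\D(g',\epsilon+\rho(g,g'))$ for every $g'$. If $\theta\in\con(Q,Q)$ sends $\K'$ homeomorphically onto $\K\in\D(g,\epsilon)$, then $\K'\in\D(g\circ\theta,\epsilon')$ for all $\epsilon'>\epsilon$.
\end{lem}
\begin{proof}
If $\bV$ witnesses that a pair is outside $\D(g,\epsilon)$, it does so for every pair contained in $\bV$. The inclusion is the triangle inequality.

Let $\theta'\in\con(Q,Q)$ extend the inverse homeomorphism $\K\to\K'$, and let $\bV'$ be a neighborhood of $\K'$. As $\theta\circ\theta'$ is the identity on $K$, there is a neighborhood $\bV$ of $\K$ such that $\theta'(\bV)\subseteq\bV'$ and on which $g\circ\theta\circ\theta'$ is within $\epsilon'-\epsilon$ of $g$. If $f$ is suitable for $\bV$, then $\theta'\circ f$ is suitable for $\bV'$.
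\end{proof}

\begin{thm}\label{thm_general}
Let $\X$ be a pair.
\begin{enumerate}
\item $\X$ is minimal for an invariant that is $\Sigma^0_2$ relative to some oracle iff there is $\epsilon>0$ such that, for every $g$, no proper subpair of $\X$ belongs to $\D(g,\epsilon)$.
\item $\SCT_\X\leq^t_W\CN$ iff there are $\epsilon>0$ and a neighborhood $\bU$ of $\X$ such that, for every $g$ with $g(\X)\subseteq\bU$, no proper subpair of $\X$ belongs to $\D(g,\epsilon)$.
\end{enumerate}
\end{thm}

Taking only $g=\id$ gives the condition of Theorem \ref{thm_known}. The three properties therefore differ only in the range of $g$. We prove the two items separately.

\subsection{Minimality}

The use of Baire category below follows the proof of Theorem 4.11 in \cite{AH23}. For the related problem of separating spaces by invariants of low complexity, see \cite{AH25}.

\begin{proof}[Proof of Theorem \ref{thm_general} (1)]
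Assume that $\epsilon$ is as stated, and let $\cP$ be the union of the sets $\D(g,r)$ for all $g$ and all $r<\epsilon$. By Lemma \ref{lem_D}, $\cP$ is an invariant, and it is already the union of the countably many closed sets $\D(g_j,r)$ with $r<\epsilon$ rational. It contains $\X$, as one sees by taking $f=g=\id$. It contains no proper subpair of $\X$.

Conversely, let $\X$ be minimal for such an invariant $\cP$. The Vietoris topology on pairs, given by the Hausdorff distance on each component, is compact, metrizable and finer than the upper one. Hence $\cP=\bigcup_n\mathcal F_n$ with $\mathcal F_n$ Vietoris closed. The closed sets $\{\phi\in\con(X,Q):\phi(\X)\in\mathcal F_n\}$ cover the embeddings, so one of them contains a ball $B(\phi,\alpha)$. Fix this $n$, extend $\phi$ to $Q$ and choose $\epsilon>0$ such that
\begin{equation}\label{eq_modulus}
d(x,y)<\epsilon\implies d(\phi(x),\phi(y))<\alpha/2.
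\end{equation}

Suppose that a proper subpair $\K$ belongs to $\D(g,\epsilon)$. Take maps $f_k$ sending $\X$ into the $2^{-k}$-neighborhood of $\K$, with $\rho_X(g\circ f_k,\id)<\epsilon$. Take an injective $\psi$ with $\rho(\psi,\phi\circ g)<\alpha/2$. Then $\rho_X(\psi\circ f_k,\phi)<\alpha$, so $\psi(f_k(\X))\in\mathcal F_n$. A subsequence of $f_k(\X)$ has a Vietoris limit $\K'\subseteq\K$, and $\psi(\K')\in\mathcal F_n$. By invariance $\K'\in\cP$, which contradicts minimality.
\end{proof}

\subsection{Choice over the natural numbers}

We start with a variant of Theorem 5.17 in \cite{AH23} in which no invariance is required.

\begin{lem}\label{lem_choice}
Let $\cO_j,\U_j$ be uniformly effectively open sets of pairs. Assume that every copy of $\X$ belongs to some $\cO_j\setminus\U_j$, and that whenever a copy belongs to $\cO_j$, its proper subpairs belong to $\U_j$. Then $\SCT_\X\leq_W\CN$. The statement relativizes.
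\end{lem}
\begin{proof}
Given a name of a copy $\Y$, reject $\langle j,s\rangle$ if $\Y\in\cO_j$ is not confirmed within $s$ steps, or as soon as $\Y\in\U_j$ is confirmed. Some $\langle j,s\rangle$ is never rejected. For any such number, a ball $B$ meets $Y$ iff $\Y\setminus B\in\U_j$, which is semidecidable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general} (2)]
Let $\epsilon$ and $\bU$ be as stated. Put $\cO_j=\{\K:g_j(\K)\subseteq\bU\}$, and let $\U_j$ be the complement of $\D(g_j,\epsilon/2)$. These sets are uniformly effectively open relative to some oracle. Let $\theta:\X\to\Y$ be a homeomorphism. If $g_j$ is close enough to $\theta^{-1}$ on $Y$, then $\Y\in\cO_j$, and $f=\theta$ shows that $\Y\notin\U_j$.

Now let $j$ be any index with $\Y\in\cO_j$, so that $g_j\circ\theta(\X)\subseteq\bU$. If a proper subpair of $\Y$ were in $\D(g_j,\epsilon/2)$, the corresponding proper subpair of $\X$ would be in $\D(g_j\circ\theta,\epsilon)$ by Lemma \ref{lem_D}. This is excluded, so Lemma \ref{lem_choice} applies.

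Conversely, assume that the condition fails and that two oracle machines witness $\SCT_\X\leq_W^t\CN$. We build a name of a copy on which every number is rejected. The idea is to show the machines a copy whose parametrization is far from the current one, let them commit to a ball, and return to a nearby parametrization that avoids this ball.

A \emph{state} $(\sigma,\Omega)$ consists of a finite list $\sigma$ of basic open sets and a non-empty open set $\Omega\subseteq\con(X,Q)$, such that $\phi(\X)$ belongs to every member of $\sigma$ for all $\phi\in\Omega$. A state is extended by prolonging $\sigma$ and shrinking $\Omega$.

\begin{claim}
For each $n$, every state has an extension $(\sigma',\Omega')$ such that the first machine rejects $n$ after reading $\sigma'$.
\end{claim}
\begin{proof}
Let $\bV$ be such that belonging to all members of $\sigma$ means being contained in $\bV$. Take a ball $B(\phi,\alpha)\subseteq\Omega$, extend $\phi$ to $Q$, and choose $\epsilon$ as in \eqref{eq_modulus}. The condition fails for $\epsilon$ and $\bU=\phi^{-1}(\bV)$. We obtain a map $g$ with $\phi\circ g(\X)\subseteq\bV$ and a proper subpair $\K\in\D(g,\epsilon)$. Choose an injective $\psi$ with $\rho(\psi,\phi\circ g)<\alpha/2$ and $\psi(\X)\subseteq\bV$. Choose a rational ball $B$ that meets $\psi(X)$ and whose closure $\overline B$ misses $\psi(K)$.

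The copy $\psi(\X)$ has a name $p$ starting with $\sigma$. On $p$, either the first machine rejects $n$, or the second one, given $n$, outputs $B$. This happens after reading a finite prefix $\tau$ of $p$, which we take to extend $\sigma$.

The pair $\psi(\K)$ belongs to all members of $\tau$ and misses $\overline B$. Since $\K\in\D(g,\epsilon)$, the same is true of $\psi\circ f(\X)$ for some $f$ with $\rho_X(g\circ f,\id)<\epsilon$. Moreover $\psi\circ f\in B(\phi,\alpha)$. These conditions are open, so some embedding $\phi'\in\Omega$ satisfies them too.

Let $p'$ be a name of $\phi'(\X)$ starting with $\tau$. Then $n$ is rejected on $p'$: either it is rejected on $\tau$, or it leads to the wrong output $B$. Let $\sigma'$ be a prefix of $p'$ that extends $\tau$ and causes the rejection. Let $\Omega'$ consist of the maps in $\Omega$ whose image of $\X$ belongs to all members of $\sigma'$.
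\end{proof}

Start from the empty list and $\Omega=\con(X,Q)$. At step $n$, apply the claim to $n$. Next, if $\phi(\X)$ belongs to the $n$th basic open set for some $\phi\in\Omega$, append this set to $\sigma$ and keep only such maps $\phi$. Finally, replace $\Omega$ by a ball of radius $<2^{-n}$ whose closure lies in $\Omega$ and consists of maps with $2^{-n}$-small fibers. These balls have a common point $\phi$, which is an embedding. The lists converge to a name of $\phi(\X)$ on which every number is rejected, a contradiction.
\end{proof}

\begin{rem}\label{rem_strict}
The two conditions of Theorem \ref{thm_general} are not equivalent. The space $W$ of \cite[Section 8.4]{AH23} is minimal for no invariant. It is shown there that some map $W\to\mathbb S_2$ is not null-homotopic, and that every proper compact subset of $W$ lies in a contractible subset of $W$.

Theorem 6.7 of \cite{AH23} numbers the homotopy classes of maps $Y\to\mathbb S_2$, compatibly with restriction, so that being an index and equality of classes are semidecidable from a name of $Y$. Let $\cO_j$ say that $j$ is an index, and let $\U_j$ say that it is an index of the null class. Lemma \ref{lem_choice} gives $\SCT_W\leq_W\CN$. In particular, the first implication in \eqref{eq_chain} is strict.
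\end{rem}

\section{Removing the oracle}\label{sec_effective}

We use an effective version, for pairs, of Clapp's approximative absolute neighborhood retracts \cite{Cla71}.

\begin{defn}
A pair $\X=(X,A)$ is an \textbf{effective approximative neighborhood retract} if $X$ is computable, $A$ is semicomputable, and there are uniformly effectively open neighborhoods $\bR_k=(R_k,S_k)$ of $\X$, with $S_k\subseteq R_k$, and uniformly computable maps $r_k:R_k\to X$ such that $r_k(S_k)\subseteq A$ and $d(r_k(x),x)<2^{-k}$ for $x\in R_k$.
\end{defn}

\begin{example}
Realize a finite simplicial pair in the standard simplex spanned by the coordinates $x_0,\ldots,x_N$ of $Q$. For a small rational $\eta>0$, consider its $2^{-N}\eta$-neighborhood. Send a point $x$ of this neighborhood to the vector $(\max(x_i-\eta,0))_{i\leq N}$, divided by the sum of its coordinates. If $d(x,y)<2^{-N}\eta$ with $y\in X$, then the support of this vector is contained in that of $y$. The map therefore takes values in $X$ and sends the neighborhood of $A$ into $A$. It moves points by at most a computable multiple of $\eta$, so the pair is an effective approximative neighborhood retract.
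\end{example}

\begin{thm}\label{thm_effective}
Let $\X$ be an effective approximative neighborhood retract. Below, $f$ and $g$ range over the maps $\X\to\X$.
\begin{enumerate}
\item $\X$ is minimal for a $\Sigma^0_2$ invariant iff there is $\epsilon>0$ such that every $f$ with $\epsilon$-small fibers is surjective.
\item $\SCT_\X\leq_W\CN$ iff there is $\epsilon>0$ such that, for all $f$ and $g$, $\rho_X(g\circ f,\id)<\epsilon$ implies that $f$ is surjective.
\item $\X$ has strong computable type iff there is $\epsilon>0$ such that every $f$ with $\rho_X(f,\id)<\epsilon$ is surjective.
\end{enumerate}
The three equivalences remain true if an oracle is allowed on the left-hand sides.
\end{thm}

As in \cite{AH22}, the point is that one can search effectively for non-surjective maps into $\X$.

\begin{lem}\label{lem_search}
The following sets are effectively open, uniformly in $j\in\N$ and in the rational $\delta>0$:
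\begin{align*}
\U^1_\delta&=\{\K:\text{some non-surjective $h:\K\to\X$ has $\delta$-small fibers}\},\\
\U^2_{j,\delta}&=\{\K:\rho_K(g\circ h,g_j)<\delta\text{ for some non-surjective $h:\K\to\X$ and some $g:\X\to\X$}\},\\
\U^3_{j,\delta}&=\{\K:\rho_K(h,g_j)<\delta\text{ for some non-surjective $h:\K\to\X$}\}.
\end{align*}
\end{lem}
\begin{proof}
Call $(i,k)$ \emph{admissible} for $\K$ if $g_i(\K)\subseteq\bR_k$. This is semidecidable from a name of $\K$, and it yields a map $r_k\circ g_i:\K\to\X$. Such maps are dense among all maps $h:\K\to\X$. Indeed, given $k$, if $g_i$ is close enough to $h$ on $K$, then $(i,k)$ is admissible and $\rho_K(r_k\circ g_i,h)<2^{1-k}$.

All the conditions on $h$ and $g$ are open. We may therefore restrict $h$ and $g$ to the maps given by admissible indices, for $\K$ and $\X$ respectively. For these maps the conditions are semidecidable. Non-surjectivity means that some rational ball meeting $X$ has its closure disjoint from $h(K)$. Having $\delta$-small fibers means that $d(x,y)<\delta$ or $h(x)\neq h(y)$ for all $x,y\in K$. The inequalities are open conditions quantified over $K$.
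\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_effective}]
We first show that the conditions on self-maps are necessary, even with an oracle. For (3) this is Theorem \ref{thm_known}. If $f:\X\to\X$ is non-surjective, $g\in\con(Q,Q)$ and $\rho_X(g\circ f,\id)<\epsilon$, then $f(\X)$ is a proper subpair belonging to $\D(g,\epsilon)$. Necessity in (2) thus follows from Theorem \ref{thm_general}, because a self-map $g$ sends $\X$ into every neighborhood of $\X$.

For (1), it is enough by the same theorem to find such a $g$ whenever $f$ has $\epsilon$-small fibers. Cover $f(X)$ by finitely many open sets $V_i$ whose preimages are non-empty and have diameter $<\epsilon$. Pick $x_i\in f^{-1}(V_i)$ and a subordinate partition of unity $(\lambda_i)$ on $f(X)$. Any extension $g$ of $\sum_i\lambda_ix_i$ to $Q$ is suitable, because the balls of $Q$ are convex.

We now prove sufficiency, with $\epsilon$ rational.

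(1) Let $\cP$ be the complement of $\bigcap_\delta\U^1_\delta$. It is $\Sigma^0_2$ by Lemma \ref{lem_search}. It is an invariant, because homeomorphisms of compact sets are uniformly continuous. The assumption says that $\X\notin\U^1_\epsilon$, so $\X\in\cP$. A proper subpair belongs to every $\U^1_\delta$, by its inclusion map.

(2) Fix $k$ with $2^{-k}<\epsilon/2$. We apply Lemma \ref{lem_choice} to $\cO_j=\{\K:g_j(\K)\subseteq\bR_k\}$ and $\U_j=\U^2_{j,\epsilon/2}$. Let $\theta:\X\to\Y$ be a homeomorphism. Choose $j$ with $\Y\in\cO_j$ and $\rho_Y(g_j,\theta^{-1})<\epsilon/2$. If $h$ and $g$ witnessed $\Y\in\U_j$, then $f=h\circ\theta$ would be non-surjective with $\rho_X(g\circ f,\id)<\epsilon$. Hence $\Y\notin\U_j$.

Next, let $j$ be any index with $\Y\in\cO_j$, and let $\K$ be a proper subpair of $\Y$. Put $h=\theta^{-1}|_K$ and $g=r_k\circ g_j\circ\theta$. Then $h$ is non-surjective and $g\circ h=r_k\circ g_j$ on $K$, so $\K\in\U_j$.

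(3) Given $\theta:\X\to\Y$, choose $j$ with $\rho_Y(g_j,\theta^{-1})<\epsilon/2$. As above, $\Y\notin\U^3_{j,\epsilon/2}$. Every proper subpair of $\Y$ belongs to this set, by restricting $\theta^{-1}$. So $\Y$ is minimal for an effectively closed set, and Theorem \ref{thm_known} applies.
\end{proof}

\section{A simplicial complex that is not minimal}\label{sec_complex}

\begin{thm}\label{thm_complex}
There is a finite two-dimensional simplicial complex $P$ with strong computable type such that $\SCT_P\not\leq^t_W\CN$. Moreover, $P$ is minimal for no $\Sigma^0_2$ invariant, even relative to an oracle.
\end{thm}

The complex consists of two tori glued along two disjoint arcs, with a membrane stretched between the arcs. It resembles the pinched torus with a disk of \cite[Example 5.13]{AH23}, but gluing along arcs rather than points prevents small motions from tearing the membrane. A large motion can pull both arcs into the membrane, where there is room to unglue them. A comparable phenomenon was found by Krasinkiewicz and Spie\.z \cite{KS13}, who map the dunce hat into the three-page book with arbitrarily small fibers.

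\subsection{Definition}

Let $T=(\R/10\Z)^2$ with the maximum metric, and write its points as $x=(x_1,x_2)$ with $|x_i|\leq5$. Let
\[
J=[-2,2]\times\{0\},\qquad C=\{x\in J:|x_1|\geq1\},\qquad h(x)=\mathrm{dist}(x,C).
\]
Define $\widetilde P=(T\times\{0,1\})\cup(J\times[0,1])$ and $q(x,y)=(x,y\,h(x))$, and let
\[
P=q(\widetilde P)\subseteq T\times\R.
\]
The map $q$ is the quotient map that collapses each segment $\{x\}\times[0,1]$ with $x\in C$. As $h$ is piecewise linear, $P$ is a compact polyhedron. It is the union of the tori $T_0=q(T\times\{0\})$ and $T_1=q(T\times\{1\})$ and of the triangle $M=q([-1,1]\times\{0\}\times[0,1])$. The conditions of Theorem \ref{thm_effective} do not depend on the metric, so we use the maximum metric of $T\times\R$.

\subsection{Small and large motions}

\begin{prop}\label{prop_small}
Every map $f:P\to P$ sufficiently close to the identity is surjective.
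\end{prop}
\begin{proof}
Let $H=[-2,2]\times[0,1]\subseteq T$ and $\Delta=q(H\times\{0,1\})\cup M$. Then $\Delta$ is homeomorphic to the planar disk $\{(t,s):|t|\leq2,\ -1\leq s\leq h(t,0)+1\}$. The two copies of $H$ correspond to the bands $s\leq0$ and $s\geq h(t,0)$, and $M$ fills the space between them. In particular $M$ is disjoint from the boundary circle $\partial\Delta$.

A polyhedron is a Euclidean neighborhood retract. Hence, if $f$ is close enough to the identity, it is homotopic to it by a homotopy that moves points by less than $\mathrm{dist}(M,\partial\Delta)$.

Let $z\in P\setminus q(J\times\{0,1\})$. Put $F=T_i$ if $z\in T_i$, and $F=\Delta$ if $z\in M$. The surface $F$ is a neighborhood of $z$ in $P$, and the homotopy keeps the possibly empty boundary $\partial F$ away from $z$. So $f|_F$ and the inclusion are homotopic as maps $(F,\partial F)\to(P,P\setminus\{z\})$. By excision, the inclusion sends the mod~$2$ fundamental class of $F$ to the non-zero element of $H_2(P,P\setminus\{z\};\Z/2)$. So does $f$, whence $z\in f(F)$. These points $z$ are dense, so $f$ is surjective.
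\end{proof}

\begin{prop}\label{prop_large}
For every $\eta\in(0,1)$ there are maps $f,g:P\to P$ such that $f$ is not surjective and $g\circ f$ moves points by at most $3\eta$.
\end{prop}
\begin{proof}
Define two odd self-maps $a,b$ of $\R/10\Z$ as follows.
\begin{itemize}
\item $a(t)=t/4$ on $[0,2]$, $a(t)=t$ on $[2+\eta,5]$, and $a$ is affine on $[2,2+\eta]$.
\item $b(t)=4t$ on $[0,1/2]$, $b(t)=2$ on $[1/2,2]$, and $b(t)=t$ on $[2,5]$.
\end{itemize}
Let $u(x)=(a(x_1),x_2)$ and $v(x)=(b(x_1),x_2)$. Then
\[
u(J)=[-1/2,1/2]\times\{0\},\qquad v(J)=J,\qquad v(C)\subseteq C,
\]
and $v\circ u$ moves points by at most $\eta$.

Let $c:T\to T$ move points by at most $\eta$ and send the $\eta$-neighborhood $N$ of $J$ into $J$. Such a map is obtained by collapsing $\pm[2,2+\eta]$ to $\pm2$ in the first coordinate, collapsing $[-\eta,\eta]$ to $0$ in the second, and stretching the adjacent intervals of length $\eta$. Put $\lambda(x)=\min(1,h(x)/\eta)$. For $(x,y)\in\widetilde P$, define
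\[
\tilde f(x,y)=(u(c(x)),\lambda(x)y),\qquad \tilde g(x,y)=(v(x),y).
\]

If $0<\lambda(x)y<1$, then $x\in J$ or $\lambda(x)<1$. In both cases $x\in N$, so $u(c(x))\in u(J)$. Hence $\tilde f$ maps $\widetilde P$ into itself and misses the point $((3/4,0),1/2)$. It is constant on each collapsed segment, because $\lambda$ vanishes on $C$. It therefore induces a map $f:P\to P$. The missed point is alone in its $q$-fiber, so $f$ is not surjective. The map $\tilde g$ preserves $\widetilde P$ and sends collapsed segments to collapsed segments, so it induces a map $g:P\to P$.

Finally, $g\circ f$ sends $(x,y\,h(x))$ to $(x',\lambda(x)y\,h(x'))$, where $x'=v(u(c(x)))$ is within $2\eta$ of $x$. As $h$ is $1$-Lipschitz,
\[
|\lambda(x)h(x')-h(x)|\leq|h(x')-h(x)|+(1-\lambda(x))h(x)\leq3\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_complex}]
Apply Theorem \ref{thm_effective} to the standard realization of $P$. Proposition \ref{prop_small} gives the condition in (3), and Proposition \ref{prop_large} refutes the one in (2). It also refutes the one in (1), since the fibers of $f$ have diameter at most $6\eta$.
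\end{proof}

\section{Suspensions}\label{sec_subshift}

Let $\sigma$ be a homeomorphism of a non-empty zero-dimensional compact metrizable space $Z$. Its \textbf{suspension} $S(Z)$ is the quotient of $Z\times\R$ by $(z,s+1)\sim(\sigma z,s)$. This compact space is locally the product of $Z$ with an interval, so it is one-dimensional. We write $[z,s]$ for its points, and $[z,s]+t=[z,s+t]$ for its flow. With $\omega(s)=\exp(2\pi\sqrt{-1}\,s)$, the \textbf{phase} of $[z,s]$ is $\omega(s)$.

Fix a finite alphabet $\Sigma$ and a map $\ell:Z\to\Sigma$. A word $w=w_0\cdots w_n$ \textbf{occurs} at $z$ if $\ell(\sigma^kz)=w_k$ for all $k\leq n$. The \textbf{language} $L$ is the set of non-empty words that occur somewhere, and $L^c$ is the set of the other non-empty words. For a \textbf{subshift}, i.e.~a closed shift-invariant set $Z\subseteq\Sigma^\Z$, we take $\ell(z)=z_0$.

\subsection{Reading words in a copy}

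We show that the symbolic dynamics can be recovered from any copy of $S(Z)$. Give $\CC\times\R^\Sigma$ the maximum norm, and let $(\chi_a)_{a\in\Sigma}$ be the standard basis of $\R^\Sigma$. Define a map $\kappa$ on $S(Z)$ and, for $w=w_0\cdots w_n$, a path $c_w$ on $[0,n+1]$ by
\[
\kappa[z,s]=(\omega(s),\sin(\pi s)\chi_{\ell(z)}),\qquad c_w(k+s)=(\omega(s),\sin(\pi s)\chi_{w_k})\qquad(0\leq s\leq1).
\]
If $w$ occurs at $z$, then $\kappa[z,t]=c_w(t)$ for $t\in[0,n+1]$.

A \textbf{polynomial} on $Q$ will mean a vector-valued polynomial in finitely many coordinates, with rational coefficients. Let $\theta:S(Z)\to Y\subseteq Q$ be a homeomorphism. A \textbf{chart} of $Y$ is a polynomial $\gamma:Q\to\CC\times\R^\Sigma$ with $|\gamma\circ\theta-\kappa|<1/10$. Charts exist by the Stone--Weierstrass theorem.

\begin{defn}
Given a polynomial $\gamma$, a compact set $K\subseteq Q$ \textbf{reads} $w=w_0\cdots w_n$ if
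\[
\Gamma=\{(y,t)\in K\times[0,n+1]:|\gamma(y)-c_w(t)|\leq1/10\}
\]
has a connected subset meeting both levels $t=0$ and $t=n+1$.
\end{defn}

\begin{lem}\label{lem_read}
That $K$ does not read $w$ is semidecidable from $\gamma$, $w$ and a name of $K$. If $\gamma$ is a chart of $Y$ and $K\subseteq Y$, then the following hold.
\begin{enumerate}
\item If $w$ occurs at $z$ and $\theta[z,s]\in K$ for all $s\in[0,n+1]$, then $K$ reads $w$.
\item If $K$ reads $w$, then $w$ occurs at some $z$ such that $\theta[z,s]\in K$ for all $s\in[1/4,n+3/4]$.
\end{enumerate}
\end{lem}
\begin{proof}
By the cut wire theorem \cite[Theorem 5.2]{Nad92}, no connected subset of the compact set $\Gamma$ joins the two levels iff $\Gamma$ splits into two disjoint closed sets, one avoiding the level $0$ and the other the level $n+1$. Equivalently, $\Gamma$ is covered by two finite unions of rational balls whose closures are disjoint and avoid the respective levels. This is semidecidable.

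For (1), use the connected set $\{(\theta[z,t],t):0\leq t\leq n+1\}$.

For (2), let $(y,t)\in\Gamma$. Then $|\kappa(\theta^{-1}(y))-c_w(t)|<1/5$. Comparing phases, there is a unique $(z,s)\in Z\times\R$ with $\theta[z,s]=y$ and $|s-t|<1/4$, and it depends continuously on $(y,t)$. On a connected subset joining the two levels, $z$ is constant because $Z$ is zero-dimensional, and $s$ takes every value in $[1/4,n+3/4]$. For each $k\leq n$, this subset contains a point with $t=k+1/2$. At that point a multiple of $\chi_{\ell(\sigma^kz)}$ is within $1/5$ of $\chi_{w_k}$, so $\ell(\sigma^kz)=w_k$.
\end{proof}

\subsection{Subshifts}

We write $\leq_e$ for enumeration reducibility.

\begin{thm}\label{thm_subshift}
Let $Z$ be a non-empty subshift with language $L$.
\begin{enumerate}
\item $S(Z)$ has strong computable type relative to the oracle $L$.
\item $S(Z)$ has strong computable type iff $L\leq_eL^c$.
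\item $S(Z)$ fails to have computable type iff $L^c$ is c.e.~and $L$ is not.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Y=\theta(S(Z))$ be a copy, and fix a chart. By Lemma \ref{lem_read}, $Y$ reads exactly the words of $L$. So $L^c$ can be enumerated from a name of $Y$. We claim that for an open set $U$,
\begin{equation}\label{eq_meet}
U\text{ meets }Y\iff Y\setminus U\text{ fails to read some }w\in L.
\end{equation}
If $U$ misses $Y$, then $Y\setminus U=Y$ reads all of $L$. Otherwise let $\theta[z,s]\in U$ with $0\leq s<1$. There is $m\geq1$ such that $\theta[z',s]\in U$ for all $z'\in Z$ that agree with $z$ on $[-m,m]$. Let $w=z_{-m}\cdots z_m$. If $w$ occurs at $z''$, then $\theta[z'',m+s]=\theta[\sigma^mz'',s]\in U$. By Lemma \ref{lem_read} (2), $Y\setminus U$ does not read $w$.

By \eqref{eq_meet}, the balls meeting $Y$ can be enumerated from a name of $Y$ and an enumeration of $L$. This proves (1). It also shows that $L\leq_eL^c$ implies strong computable type, and that $S(Z)$ has computable type if $L$ is c.e.~or $L^c$ is not.

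For the remaining implications we use the \emph{standard copy} $Y_0$. It is the image of $x\mapsto(\kappa(x+k/2))_{k\in\Z}$, which takes values in a countable power of $[-1,1]$ that we identify computably with $Q$. This map is injective, since its value at $[z,s]$ with $0\leq s<1$ reveals $s$ and every letter of $z$. As $Y_0$ is the image of $Z\times[0,1]$ under a computable map, an enumeration of $L^c$ yields a name of $Y_0$.

Moreover, $w_0\cdots w_n\in L$ iff there is $x\in S(Z)$ such that, for each $k\leq n$, the coordinate of index $w_k$ of $\kappa(x+k)$ is positive. So $L$ can be enumerated from the balls meeting $Y_0$. Thus, if $S(Z)$ has computable type and $L^c$ is c.e., then $L$ is c.e. If it has strong computable type, this holds relative to every oracle, and $L\leq_eL^c$ by Selman's theorem.
\end{proof}

\subsection{Examples}

\begin{cor}
There is a one-dimensional continuum that has strong computable type and properly contains a copy of itself.
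\end{cor}
\begin{proof}
Let $Z=\{0,1\}^\Z$. Its language is decidable, so $S(Z)$ has strong computable type. It is connected, because the flow has a dense orbit.

We use the symbol expansion of Parry and Sullivan \cite{PS75}. Let $\tau(0)=0$ and $\tau(1)=10$, and let $\tau(z)$ be the concatenation of the blocks $\tau(z_k)$, with $\tau(z_0)$ starting at position $0$. The formula $[z,s]\mapsto[\tau(z),s\,|\tau(z_0)|]$, for $0\leq s\leq1$, defines a self-map of $S(Z)$. It is injective, because a sequence has at most one decomposition into blocks $0$ and $10$. It misses the orbit of the constant sequence $1$.
\end{proof}

For an infinite set $N\subseteq\N$, let $Z_N$ be the closure of the union of the periodic orbits of the sequences $(10^n)^\infty$ with $n\in N$. It consists of these orbits and of the set $Z_\infty$ of sequences with at most one letter $1$. The $n$th orbit is clopen, since it consists of the points of $Z_N$ containing $10^n1$, and this word then appears within a bounded window. A word belongs to the language iff it has at most one letter $1$, or is a factor of $(10^n)^\infty$ with $n\in N$. In the second case, $n$ is the number of zeros between its first two letters $1$.

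\begin{cor}
The space $S(Z_\N)$ has strong computable type and infinitely many connected components.
\end{cor}
\begin{proof}
The language is decidable, and each periodic orbit gives a clopen circle.
\end{proof}

The next result shows that the oracle in Theorem \ref{thm_known} (2) is necessary. It also shows that Theorem \ref{thm_effective} (3) does not extend to all semicomputable spaces.

\begin{cor}
There is a semicomputable space that has strong computable type relative to an oracle, but does not have computable type. In particular, all its self-maps close enough to the identity are surjective.
\end{cor}
\begin{proof}
Take the standard copy of $S(Z_N)$, where $N$ is the complement of the halting set. Then $L^c$ is c.e.~and $L$ is not. Apply Theorems \ref{thm_subshift} and \ref{thm_known}.
\end{proof}

\section{Computable type vs strong computable type}\label{sec_separation}

\begin{thm}\label{thm_separation}
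There is a computable one-dimensional compact set that has computable type but not strong computable type.
\end{thm}

We replace each circle of $S(Z_\N)$ by two solenoids, each labeled by a set of primes. For infinitely many circles the two labels will be equal, which destroys strong computable type. At each finite stage, however, each label contains a prime missing from the other. This lets us tell the two solenoids apart in every semicomputable copy.

The strategy is modeled on the separation of computable categoricity from its relative version, due to Goncharov \cite{Gon77} and based on work of Selivanov \cite{Sel76}. Coding by solenoids is also a known tool, see for instance \cite{LMN23}.

\subsection{A family of spaces}

Let $E^i_n$, for $n\in\N$ and $i\in\{0,1\}$, be uniformly c.e.~sets of primes larger than $n+1$. We assume that each is enumerated without repetition, at most one prime per stage. Let $m(n,i,t)$ be the prime entering $E_n^i$ at stage $t$, or $1$ if there is none.

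Let $\mathbb D$ be the closed unit disk and $I=\N\times\{0,1\}\times\N$. Using the standard copy of $S(Z_\N)$, we regard $S(Z_\N)\times\mathbb D^I$ as a subset of $Q$. Consider the flow that, in time $s$, acts as the suspension flow on the first factor and multiplies the coordinate $(n,i,t)$ by $\omega(s/m(n,i,t))$. Let $x^i_n$ be the point whose first component is $[(10^n)^\infty,0]$, whose coordinates $(n,i,t)$ equal $1$ for all $t$, and whose other coordinates vanish. Let $X^i_n$ be the closure of its orbit, and let
\[
X=\overline{\bigcup_{n,i}X_n^i}=(S(Z_\infty)\times\{0\})\cup\bigcup_{n,i}X_n^i.
\]

Each $X_n^i$ is connected and clopen in $X$. It can be identified with the closure of a one-parameter subgroup of the compact group $\R/(n+1)\Z\times\mathbb S_1^\N$. Hence all its orbits are dense, and every non-empty open subset of $X_n^i$ is met by all sufficiently long orbit segments.

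The set $X$ is computable. Indeed, consider its projection to the first factor and the coordinates $(n,i,t)$ with $n,t<N$. It is the union of $2N$ computable closed curves and of $S(Z_{\{n:n\geq N\}})\times\{0\}$, and all these sets are computable uniformly in $N$.

The points of $X$ whose first component has phase $1$ form a zero-dimensional set $Z$, because each of their coordinates in $\mathbb D$ takes finitely many values. The space $X$ is the suspension of the time-one map $\sigma$ on $Z$. Let $\ell$ read the letter at position $0$ of the first component. Then $X$ is one-dimensional and Lemma \ref{lem_read} applies to it.

\begin{lem}\label{lem_notstrong}
If $E_n^0=E^1_n$ for infinitely many $n$, then $X$ does not have strong computable type.
\end{lem}
\begin{proof}
For such an $n$, each coordinate $(n,1,t)$ of $x_n^1+s$ is, as a function of $s$, either the phase or some coordinate $(n,0,t')$ of $x^0_n+s$. So $x^0_n+s\mapsto x_n^1+s$ extends to a map $X^0_n\to X^1_n$. Extend it by the identity on the rest of $X$. The resulting self-map is non-surjective and changes only the coordinates $(n,\cdot,\cdot)$. These maps tend to the identity as $n$ grows, so Theorem \ref{thm_known} (2) applies.
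\end{proof}

\subsection{Splitting a copy}

An \textbf{opponent} is a semicomputable set $Y\subseteq Q$ together with a polynomial $\gamma$. We number the opponents effectively. An opponent is \textbf{genuine} if $\gamma$ is a chart of $Y$ for some homeomorphism $\theta:X\to Y$. In that case we write $Y_n^i=\theta(X_n^i)$ and $Y_n=Y_n^0\cup Y_n^1$.

Let $\gamma_\CC$ be the first component of $\gamma$. A compact set $K\subseteq Y$ \textbf{shows} the prime $p$ if there is a map $h:K\to\CC$ with $|h^p-\gamma_\CC|<1/2$. This property passes to compact subsets. It is semidecidable from a name of $K$, because $h$ may be taken polynomial.

\begin{lem}\label{lem_show}
For a genuine opponent and a prime $p>n+1$, the set $Y_n^i$ shows $p$ iff $p\in E_n^i$.
\end{lem}
\begin{proof}
If $p=m(n,i,t)$, then the coordinate $(n,i,t)$ is a $p$th root of the phase on $X_n^i$, and it provides $h$.

Conversely, suppose that $h$ exists. On $X_n^i$, the quotient of $(h\circ\theta)^p$ by the phase is within $3/5$ of $1$, so it has a continuous $p$th root. Dividing $h\circ\theta$ by this root gives a continuous $p$th root $h'$ of the phase. By continuity along orbits, $h'(x+s)=\omega(s/p)h'(x)$.

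On $Z\cap X_n^i$ the map $h'$ takes finitely many values, so it depends only on the first component and on finitely many other coordinates. It is therefore invariant under $\sigma^M$, where $M$ is the product of $n+1$ and finitely many elements of $E_n^i$. Hence $p$ divides $M$, and $p\in E_n^i$.
\end{proof}

A \textbf{splitting at $n$} of an opponent is a triple $V_0,V_1,V_2$ of finite unions of rational balls, with disjoint closures and covering $Y$, such that the sets $K_i=Y\cap V_i$ satisfy:
\begin{itemize}
\item $K_2$ does not read $10^n1$,
\item $K_0\cup K_1$ reads neither $0^{n+1}$ nor any $10^k1$ with $k<n$.
\end{itemize}
We call $K_0$ and $K_1$ its \textbf{parts}. The sets $K_i=Y\cap\overline{V_i}$ are uniformly semicomputable. So being a splitting is semidecidable, and so is the emptiness of a part.

\begin{lem}\label{lem_split}
Consider a genuine opponent.
\begin{enumerate}
\item There is a splitting at $n$ with $K_0=Y_n^0$ and $K_1=Y_n^1$.
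\item In any splitting at $n$, either the parts are $Y_n^0$ and $Y_n^1$ in some order, or one is empty and the other is $Y_n$.
\item If a splitting at $n$ with non-empty parts can be computed from $n$, for all but finitely many $n$, then $Y$ is computable.
\end{enumerate}
\end{lem}
\begin{proof}
The word $10^n1$ occurs on every orbit of $Y_n$ and on no other orbit. The words $0^{n+1}$ and $10^k1$ with $k<n$ do not occur in $Y_n$, and every other orbit carries one of them. Lemma \ref{lem_read} (2) now gives (1). Clopen subsets of $Y$ are unions of orbits, so Lemma \ref{lem_read} (1) shows that $K_0\cup K_1=Y_n$ in any splitting. As $Y_n^0$ and $Y_n^1$ are connected, (2) follows.

For (3), splittings for the exceptional $n$ can be supplied as finite advice. We thus obtain names of all the sets $Y_n^i$, uniformly, up to the order of the two parts. If a ball $B$ misses $Y_n^i$, then $Y_n^i\setminus B$ reads every word $(10^n)^k$. If $B$ meets $Y_n^i$, then it meets all long orbit segments, so $Y_n^i\setminus B$ fails to read $(10^n)^k$ for large $k$. We can therefore enumerate the balls meeting $\bigcup_{n,i}Y_n^i$, which is dense in $Y$.
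\end{proof}

\subsection{Proof of Theorem \ref{thm_separation}}

\paragraph{Construction.}
Identify each $n$ computably with a triple $(k,D,t)$, where $k,t\in\N$ and $D\subseteq\{0,\ldots,k-1\}$. Process $n$ builds $E_n^0$ and $E_n^1$. It guesses that the opponents in $D$ are last active at stage $t$, in a sense defined below, and it \emph{watches} the opponents $e<k$ outside $D$.

The process starts at stage $n+t$ by putting two distinct primes $p^0,p^1>n+1$ into $E_n^0$ and $E_n^1$ respectively. It then performs the following steps.
\begin{itemize}
\item \emph{Step $0$.} From each watched opponent, request a splitting at $n$ whose parts $K_0,K_1$ show $p^0,p^1$ respectively. Record the first one found. Wait until all these requests are met.
\item \emph{Step $j\geq1$.} Let $i=j\bmod2$. Put a new prime $p'>n+1$ into $E_n^i$. From each watched opponent, request that its recorded part $K_i$ show $p'$. When all these requests are met, put $p^i$ into $E_n^{1-i}$ and redefine $p^i$ as $p'$.
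\end{itemize}
A request is \emph{met} when the corresponding semidecision procedure halts. All these procedures, and the emptiness tests for recorded parts, are run in parallel. Each process adds at most one prime to each set per stage.

Opponent $e$ is \emph{active} at a stage $s\geq1$ if no part recorded for $e$ has been found empty so far, and all the requests made to $e$ up to its previous active stage (stage $0$ if there is none) have been met or canceled. Once started, process $n$ is \emph{stopped} for ever, and its pending requests are canceled, as soon as one of the following is observed:
\begin{enumerate}
\item[(a)] a part that it has recorded is empty,
\item[(b)] a member of $D$ is active at a stage $>t$,
\item[(c)] $t>0$ and no member of $D$ is active at stage $t$.
\end{enumerate}

The construction is effective and defines a space $X$ as above. At every moment, each process satisfies:
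\begin{equation}\label{eq_invariant}
p^i\in E_n^i\setminus E_n^{1-i},\text{ and every recorded part $K_i$ shows }p^i\qquad(i=0,1).
\end{equation}

\begin{claim}
$X$ does not have strong computable type.
\end{claim}
\begin{proof}
Given $k$, let $D$ be the set of opponents $e<k$ that are active only finitely often. Let $t$ be the last stage at which one of them is active, or $0$ if there is none. Process $n=(k,D,t)$ is never stopped by (b) or (c). The opponents it watches are active infinitely often. Hence none of their recorded parts is found empty, which excludes (a), and all its requests are met.

The process therefore completes every step. Each prime put into one of its sets is later put into the other, so $E_n^0=E_n^1$. Distinct $k$ give distinct $n$, and Lemma \ref{lem_notstrong} applies.
\end{proof}

\begin{claim}\label{claim_genuine}
Let $e$ be genuine. Then all parts recorded for $e$ are non-empty, and $e$ is active infinitely often.
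\end{claim}
\begin{proof}
Suppose that a part $K_{1-i}$ recorded for $e$ by process $n$ is empty. The process is eventually stopped, so its sets are final from then on. By \eqref{eq_invariant}, $K_i=Y_n$ shows the final prime $p^i\notin E_n^{1-i}$. Then $Y_n^{1-i}$ shows $p^i$, contradicting Lemma \ref{lem_show}.

Suppose that a request from process $n$ to $e$ is never met or canceled. The process then waits for ever, so its current sets are final. At step $0$, the splitting of Lemma \ref{lem_split} (1) meets the request. At a later step, the recorded part $K_i$ is $Y_n^0$ or $Y_n^1$, and it shows $p^i\notin E_n^{1-i}$. So $K_i=Y_n^i$, which shows $p'$. Both cases are contradictory. Only finitely many requests are made by any given stage, so $e$ is active infinitely often.
\end{proof}

\begin{claim}
$X$ has computable type.
\end{claim}
\begin{proof}
A semicomputable copy $Y$, together with a chart, is a genuine opponent $e$. Given $n=(k,D,t)$, run the construction until process $n$ records a splitting for $e$ or is stopped.

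In the first case, the parts are non-empty by Claim \ref{claim_genuine}. In the second case the sets $E_n^i$ are final, and we search for a splitting whose parts show the final primes $p^0$ and $p^1$. There is one by Lemmas \ref{lem_show} and \ref{lem_split}. Its parts are non-empty, because $Y_n$ shows neither prime.

It remains to see that one of the two cases occurs for all but finitely many $n$. If $e<k$ and $e\notin D$, then the request of step $0$ is met or canceled. If $e\in D$, then the process is stopped, by (b) if not earlier, since $e$ is active infinitely often. Finally, there are finitely many $(k,D)$ with $k\leq e$, and for each of them at most one value of $t$ escapes both (b) and (c). By Lemma \ref{lem_split} (3), $Y$ is computable.
\end{proof}

Since $X$ is computable and one-dimensional, Theorem \ref{thm_separation} is proved.\qed

\section{Open questions}\label{sec_questions}

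The space of Remark \ref{rem_strict} is infinite-dimensional, and the complex $P$ fails the first two conditions of Theorem \ref{thm_effective} together.

\begin{question}
Is there a finite simplicial complex $X$ with $\SCT_X\leq_W\CN$ that is minimal for no $\Sigma^0_2$ invariant?
\end{question}

Computable type is decidable for finite simplicial complexes \cite{AH24}, by an argument that inspects the star of each vertex.

\begin{question}
Is it decidable whether a finite simplicial complex is minimal for a $\Sigma^0_2$ invariant?
\end{question}

The proof of Theorem \ref{thm_separation} makes essential use of infinitely many components.

\begin{question}
Is there a computable continuum that has computable type but not strong computable type?
\end{question}

\end{document}
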